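\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Vol}{vol}
\DeclareMathOperator{\Area}{area}
\newcommand{\HH}{\mathbb H}

\begin{document}

\title{Regular Tetrahedra inside\\ Equiangular Hyperbolic Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider convex hyperbolic polyhedra of finite volume with a common
dihedral angle \(\alpha\), where
\[
        \frac{\pi}{3}\le\alpha<\arccos\frac13 .
\]
Egorov proved that, for each such \(\alpha\), the regular tetrahedron is the
only one of least volume. We give a short proof by showing that every such
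polyhedron contains the regular tetrahedron. The proof uses only vertex links
and the area formula for hyperbolic polygons. It applies in every dimension
\(n\ge3\), and so it also settles the simplex part of a conjecture of Egorov
on equiangular polytopes.
\end{abstract}

\section{Introduction}

By the work of Andreev \cite{AndreevCompact,AndreevFinite}, a non-obtuse
polyhedron of finite volume in \(\HH^3\) is determined by its combinatorial
type and its dihedral angles. One may therefore prescribe the angles and ask
which combinatorial type has the least volume. We treat this question for
\emph{equiangular} polyhedra, those with the same dihedral angle \(\alpha\) at
every edge. In the non-obtuse case \(\alpha\) lies between \(\pi/3\) and
\(\pi/2\).

At \(\alpha=\pi/3\) the smallest polyhedron is the regular ideal tetrahedron,
by an estimate of Atkinson \cite[Theorem~2.6]{AtkinsonEquiangular}. At
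\(\alpha=\pi/2\) it is a triangular bipyramid, by a theorem of Vesnin and
Egorov \cite{VesninEgorov}. Egorov \cite[Theorem~1.1]{Egorov3} solved the
problem in the \emph{tetrahedral range}
\[
        \frac{\pi}{3}\le\alpha<\arccos\frac13 ,
\]
which consists of the angles for which there is a regular hyperbolic
tetrahedron \(T_\alpha\) of finite volume with dihedral angle \(\alpha\). He
showed that \(T_\alpha\) is the unique minimizer. His proof, the only earlier
one we know for \(\alpha>\pi/3\), splits the polyhedron by Atkinson's
decomposition \cite{Atkinson2011}. Atoroidal pieces are deformed to
right-angled polyhedra and estimated using \cite{VesninEgorov}. Polyhedra with
no such piece are reduced to prisms by an extension of Inoue's edge surgery
\cite{Inoue2008}, justified through the Hodgson--Rivin theorem
\cite{HodgsonRivin}.

We replace these volume estimates by an inclusion. For \(\alpha=\pi/3\) the
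idea is known. Rivin observed that a vertex and its three neighbours then span
a regular ideal tetrahedron, as reported by Atkinson
\cite[end of Section~4]{AtkinsonEquiangular}. Nonaka \cite[Section~3]{Nonaka}
also derives the minimality of \(T_{\pi/3}\) by cutting a copy of it off the
polyhedron. Our contribution is to carry this idea over to
\(\alpha>\pi/3\). Here the edges have finite length, and one has to show that
they are long enough for \(T_\alpha\) to fit into a corner. This follows from
an elementary comparison of areas in the plane of a single face.

We obtain Egorov's theorem in the following stronger form.

\begin{theorem}[Main theorem]\label{thm:main}
Suppose that \(\pi/3\le\alpha<\arccos(1/3)\), and let \(P\subset\HH^3\) be a
convex polyhedron of finite volume with dihedral angle \(\alpha\) at every
edge. Then \(P\) contains an isometric copy of \(T_\alpha\). Consequently
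\[
        \Vol(P)\ge\Vol(T_\alpha),
\]
and the inequality is strict unless \(P\) is isometric to \(T_\alpha\).
\end{theorem}

Section~2 fixes the notation and describes the vertices. Sections~3 and~4
construct the copy of \(T_\alpha\) in the compact and ideal cases, and
Section~5 concludes the proof. Section~6, which is not needed for
Theorem~\ref{thm:main}, extends the result to higher dimensions.

\section{Preliminaries}

\subsection{Polyhedra and links}

All polyhedra below are intersections of finitely many closed half-spaces, and
have nonempty interior and finite volume. Such a polyhedron is the convex hull
of its vertices. A vertex is either \emph{finite}, a point of \(\HH^3\), or
\emph{ideal}, a point of \(\partial\HH^3\).

The \emph{link} of a vertex is the section of the polyhedron by a small sphere
or horosphere centred at that vertex. It is a convex polygon, Euclidean for an
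ideal vertex and spherical for a finite one; in the latter case we rescale the
sphere to curvature \(1\). The angles of the link are the dihedral angles at
the edges through the vertex. At a finite vertex, the side lengths of the link
are the plane angles of the faces there. These standard facts can be found in
\cite[Part~I]{Vinberg}.

From here to the end of Section~5, \(\alpha\) and \(P\) are as in
Theorem~\ref{thm:main}.

\begin{lemma}[Vertex links]\label{lem:links}
Every vertex of \(P\) is trivalent. If \(\alpha=\pi/3\), every vertex is
ideal. If \(\alpha>\pi/3\), then \(P\) is compact and all plane angles of its
faces are equal to a number \(\varphi\) which depends only on \(\alpha\).
\end{lemma}

\begin{proof}
The link of a vertex of valence \(k\ge3\) has exterior angle sum
\(k(\pi-\alpha)\). This sum is less than \(2\pi\) if the link is spherical,
and equal to \(2\pi\) if it is Euclidean. Since \(\pi-\alpha>\pi/2\), we get
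\(k=3\). It follows that \(3\alpha>\pi\) at a finite vertex and
\(3\alpha=\pi\) at an ideal vertex.

If \(\alpha>\pi/3\), all vertices are therefore finite, and every link is a
spherical triangle with angles \(\alpha,\alpha,\alpha\). A spherical triangle
is determined by its angles, so the three sides have a common length
\(\varphi\) depending only on \(\alpha\).
\end{proof}

\subsection{The regular tetrahedron}

Lemma~\ref{lem:links} applies in particular to \(T_\alpha\). Thus
\(T_{\pi/3}\) is ideal. For \(\alpha>\pi/3\), the tetrahedron \(T_\alpha\) is
compact, and its faces are equilateral triangles with the same plane angle
\(\varphi\) as the faces of \(P\). We write \(\ell\) for its edge length. A
compact tetrahedron is determined by its edge lengths, so any four points at
mutual distance \(\ell\) span a copy of \(T_\alpha\).

\section{The compact case}

We begin in the hyperbolic plane. By the Gauss--Bonnet formula, a compact
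convex \(k\)-gon with all angles equal to \(\varphi\) has area
\begin{equation}\label{eq:area}
        k(\pi-\varphi)-2\pi ,
\end{equation}
which increases with \(k\).

\begin{lemma}[Side length estimate]\label{lem:side}
Let \(\Delta\subset\HH^2\) be a compact equilateral triangle with angle
\(\varphi\) and side length \(\ell\). If \(F\subset\HH^2\) is a compact convex
polygon all of whose angles equal \(\varphi\), then every side of \(F\) has
length at least \(\ell\).
\end{lemma}

\begin{proof}
Suppose that a side \(AB\) of \(F\) is shorter than \(\ell\). Place
\(\Delta=A'B'C'\) so that \(A',A,B,B'\) are distinct and lie in this order on
one line, with \(\Delta\) and \(F\) on the same side of that line; see
Figure~\ref{fig:side}. Let \(a\) and \(b\) be the rays from \(A\) and \(B\)
along the two sides of \(F\) adjacent to \(AB\).

The ray \(a\) does not meet \(A'C'\). Otherwise we would obtain a triangle
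with angle \(\varphi\) at \(A'\) and angle \(\pi-\varphi\) at \(A\), whereas a
hyperbolic triangle has angle sum less than \(\pi\). For the same reason,
\(b\) does not meet \(B'C'\). Hence \(a\) leaves \(\Delta\) at a point \(D\)
of \(B'C'\), and \(b\) leaves the triangle \(AB'D\) at a point \(C\) of
\(AD\).

The triangle \(ABC\) is properly contained in \(\Delta\). It contains \(F\),
because \(F\) is convex and each of the lines \(AB\), \(AC\), \(BC\) carries a
side of \(F\). Therefore \(\Area(F)<\Area(\Delta)\). But \(F\) has at least
three sides, so \eqref{eq:area} gives \(\Area(F)\ge\Area(\Delta)\), a
contradiction.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1,line join=round,every node/.style={font=\small}]
  \coordinate (Ap) at (0,0);
  \coordinate (Bp) at (6,0);
  \coordinate (Cp) at (3,4.2);
  \coordinate (A) at (1.2,0);
  \coordinate (B) at (4.8,0);
  \coordinate (C) at (3,2.52);
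  \coordinate (D) at (3.6,3.36);
  \draw[thick,fill=black!12] (A)--(B)--(3.75,1.47)--(2.1,1.26)--cycle;
  \draw[thick] (Ap)--(Bp)--(Cp)--cycle;
  \draw[dashed] (A)--(D) (B)--(C);
  \foreach \p in {Ap,Bp,Cp,A,B,C,D} {\fill (\p) circle (1.5pt);}
  \node[below] at (Ap) {$A'$};
  \node[below] at (Bp) {$B'$};
  \node[above] at (Cp) {$C'$};
  \node[below] at (A) {$A$};
  \node[below] at (B) {$B$};
  \node[left] at (C) {$C$};
  \node[right] at (D) {$D$};
  \node at (3,0.65) {$F$};
  \node at (2.25,1.9) {$a$};
  \node at (3.7,1.95) {$b$};
  \node at (0.5,0.22) {$\varphi$};
  \node at (1.7,0.22) {$\varphi$};
  \node at (4.3,0.22) {$\varphi$};
  \node at (5.5,0.22) {$\varphi$};
\end{tikzpicture}
\caption{A side shorter than \(\ell\) would confine \(F\) to a proper part of
\(\Delta=A'B'C'\). The drawing is schematic.}
\label{fig:side}
\end{figure}

\begin{proposition}[Compact corners]\label{prop:compact}
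If \(\alpha>\pi/3\), then \(P\) contains a copy of \(T_\alpha\).
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:links}, every face of \(P\) is a compact convex polygon with
all angles equal to \(\varphi\). Apply Lemma~\ref{lem:side}, taking for
\(\Delta\) a face of \(T_\alpha\). It shows that every edge of \(P\) has
length at least \(\ell\).

Choose a vertex \(v\). On the three edges at \(v\) we can then mark points
\(w_1,w_2,w_3\) at distance \(\ell\) from \(v\). For \(i\ne j\), the triangle
\(vw_iw_j\) has two sides of length \(\ell\) enclosing the angle \(\varphi\).
It is therefore congruent to \(\Delta\), and \(|w_iw_j|=\ell\). Thus
\(v,w_1,w_2,w_3\) span a copy of \(T_\alpha\), which lies in \(P\) by
convexity.
\end{proof}

\section{The ideal case}

The next statement is Rivin's observation, quoted in the introduction. We
include a proof for completeness.

\begin{proposition}[Ideal corners]\label{prop:ideal}
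If \(\alpha=\pi/3\), then \(P\) contains a copy of \(T_\alpha\).
\end{proposition}

\begin{proof}
Use the upper half-space model, with a vertex of \(P\) at \(\infty\). Its link
is a Euclidean triangle with all angles \(\pi/3\). Hence the three edges at
\(\infty\) are vertical and project to the vertices \(w_1,w_2,w_3\) of an
equilateral triangle in the boundary plane. By Lemma~\ref{lem:links}, \(P\)
has no finite vertex, so these edges end at \(w_1,w_2,w_3\). By convexity,
\(P\) contains the ideal tetrahedron with vertices \(\infty,w_1,w_2,w_3\).

The same description applies to \(T_{\pi/3}\) itself. Any two equilateral
triangles are similar, and similarities of the boundary plane extend to
isometries of \(\HH^3\). So this tetrahedron is a copy of \(T_{\pi/3}\).
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:compact} and~\ref{prop:ideal} give a tetrahedron
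\(T\subset P\) isometric to \(T_\alpha\). Hence \(\Vol(P)\ge\Vol(T_\alpha)\).
Suppose that \(P\ne T\). Since \(T\) is closed and \(P\) is the closure of its
interior, the open set \(\operatorname{int}(P)\setminus T\) is nonempty. It
has positive volume, so \(\Vol(P)>\Vol(T_\alpha)\).
\end{proof}

\section{Higher dimensions}

For \(n\ge3\), a regular simplex \(T^n_\alpha\subset\HH^n\) of finite volume
with dihedral angle \(\alpha\) exists exactly when
\begin{equation}\label{eq:range}
        \arccos\frac1{n-1}\le\alpha<\arccos\frac1n .
\end{equation}
For \(n=4\), Egorov \cite[Theorem~1.1(1)]{Egorov4} proved that it is the
unique equiangular polytope of least volume, using the Gram--Euler relation
and the Davis--Okun theorem. He conjectured the same for all even \(n\ge4\)
\cite[Conjecture~6.1(1)]{Egorov4}. The argument above proves this regardless
of parity. It does not address the second part of that conjecture, which
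concerns cubes and larger angles.

We need one classical fact \cite{Coxeter}, \cite[Part~I, Chapter~6]{Vinberg}:
a bounded convex Euclidean polytope, or a convex spherical polytope contained
in an open hemisphere, is a simplex if all its dihedral angles are less than
\(\pi/2\).

\begin{theorem}[Arbitrary dimension]\label{thm:higher}
Let \(n\ge3\), let \(\alpha\) satisfy \eqref{eq:range}, and let
\(P\subset\HH^n\) be a convex polytope of finite volume with all dihedral
angles equal to \(\alpha\). Then \(P\) contains an isometric copy of
\(T^n_\alpha\). Consequently \(\Vol(P)\ge\Vol(T^n_\alpha)\), and the
inequality is strict unless \(P\) is isometric to \(T^n_\alpha\).
\end{theorem}

\begin{proof}
By the fact just quoted, every vertex link is an \((n-1)\)-simplex. Put
\(c=\cos\alpha\). The Gram matrix of the \(n\) outward unit normals of the
link has entries \(1\) on the diagonal and \(-c\) elsewhere, so its
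eigenvalues are \(1+c\) and \(1-(n-1)c\). This matrix is positive definite for
a spherical link and singular for a Euclidean one. Hence all vertices are
finite if \(c<1/(n-1)\), and all are ideal if \(c=1/(n-1)\). The Gram matrix
determines a spherical simplex up to isometry and a Euclidean simplex up to
similarity. In this sense every link of \(P\) is the same regular simplex as
the link of a vertex of \(T^n_\alpha\).

In the compact case, any two edges of \(P\) with a common vertex therefore
make the same angle \(\varphi\) as in \(T^n_\alpha\). Let \(\ell\) be the edge
length of \(T^n_\alpha\). Lemma~\ref{lem:side}, applied to the two-dimensional
faces, shows that every edge of \(P\) has length at least \(\ell\). Take a
vertex \(v\) and the \(n\) points at distance \(\ell\) from it along its
edges. As in Proposition~\ref{prop:compact}, these \(n+1\) points are at
mutual distance \(\ell\), so they span a copy of \(T^n_\alpha\) in \(P\).

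In the ideal case, place a vertex at \(\infty\). Its \(n\) edges end at the
vertices of a regular Euclidean simplex in the boundary. As in
Proposition~\ref{prop:ideal}, these points and \(\infty\) span a copy of
\(T^n_\alpha\) in \(P\). In both cases the volume statement follows as in
Section~5.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AndreevCompact}
E. M. Andreev,
Convex polyhedra in Loba\v{c}evski\u{\i} spaces,
Math. USSR Sb. \textbf{10} (1970), 413--440.

\bibitem{AndreevFinite}
E. M. Andreev,
On convex polyhedra of finite volume in Loba\v{c}evski\u{\i} space,
Math. USSR Sb. \textbf{12} (1970), 255--259.

\bibitem{AtkinsonEquiangular}
C. K. Atkinson,
Volume estimates for equiangular hyperbolic Coxeter polyhedra,
Algebr. Geom. Topol. \textbf{9} (2009), no.~2, 1225--1254; arXiv:0804.2682.

\bibitem{Atkinson2011}
C. K. Atkinson,
Two-sided combinatorial volume bounds for non-obtuse hyperbolic polyhedra,
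Geom. Dedicata \textbf{153} (2011), 177--211.

\bibitem{Coxeter}
H. S. M. Coxeter,
Discrete groups generated by reflections,
Ann. of Math. (2) \textbf{35} (1934), 588--621.

\bibitem{Egorov3}
A. Egorov,
Minimal equiangular hyperbolic polyhedra in the tetrahedral range,
preprint, arXiv:2608.14223 (2026).

\bibitem{Egorov4}
A. Egorov,
Minimal-volume equiangular hyperbolic \(4\)-polytopes,
preprint, arXiv:2609.04258 (2026).

\bibitem{HodgsonRivin}
C. D. Hodgson, I. Rivin,
A characterization of compact convex polyhedra in hyperbolic \(3\)-space,
Invent. Math. \textbf{111} (1993), 77--111.

\bibitem{Inoue2008}
T. Inoue,
Organizing volumes of right-angled hyperbolic polyhedra,
Algebr. Geom. Topol. \textbf{8} (2008), no.~3, 1523--1565.

\bibitem{Nonaka}
J. Nonaka,
A sequence of \(\pi/3\)-equiangular hyperbolic polyhedra,
preprint, arXiv:2401.12809 (2024).

\bibitem{VesninEgorov}
A. Yu. Vesnin, A. A. Egorov,
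The right-angled Coxeter group of minimal covolume in three-dimensional
hyperbolic space,
Siberian Math. J. \textbf{66} (2025), no.~6, 1374--1389.

\bibitem{Vinberg}
E. B. Vinberg (ed.),
\emph{Geometry II}, Encyclopaedia of Mathematical Sciences, vol.~29,
Springer-Verlag, Berlin, 1993.

\end{thebibliography}
\end{document}
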